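\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Statistics of time delay in trees of chaotic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact formulas for general moments of the time delay matrix $Q$ are known for a single chaotic cavity. We extend them to any tree of cavities opened at its root, with arbitrary cavity sizes, contact widths and tunnel barriers, in all three Dyson classes. The average of a Jack polynomial of $Q$ is a finite sum over partitions attached to the cavities, and the narrowest contact decides which averages exist. For a chain with ideal contacts and broken time-reversal symmetry we also find the joint density of the delay times, which is determinantal. From it we derive their limit law in a thick wire whose length is comparable to the localization length.
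\end{abstract}

\section{Introduction}

A region connected to the outside by $M$ channels scatters waves of energy $E$ according to a unitary matrix $S(E)$. The duration of this process is described by the Wigner--Smith matrix \cite{wigner,smith}, which we take in the symmetrized form
\begin{equation}\label{Qdef}
Q=-iS^{-1/2}\,\frac{dS}{dE}\,S^{-1/2},\qquad \hbar=1.
\end{equation}
Its eigenvalues $\tau_1,\dots,\tau_M$ are the proper delay times, and their mean is the Wigner time delay. See \cite{texier,fs} for reviews.

For a chaotic cavity with ideal contacts, Brouwer, Frahm and Beenakker \cite{bfb} showed that $Q^{-1}$ is a Wishart matrix. Linear moments and cumulants of $\tr Q$ followed \cite{ms}. Novaes \cite{novaes} then computed the average of every Schur function of $Q$ for broken time-reversal symmetry, which determines all polynomial statistics at finite $M$. He later treated the other classes by means of Jack polynomials \cite{novaes2}. The law of $Q$ behind a tunnel barrier was obtained in \cite{gst}, and its Schur averages were studied semiclassically in \cite{nk}. Recently Araujo \cite{araujo} showed that, in the unitary class, a uniform barrier multiplies each Schur average by a circular ensemble integral, which he evaluated for rows and columns.

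All these works assume that the wave explores the whole region ergodically. This fails when the region has internal constrictions. The usual model is then a set of chaotic cavities joined by contacts. Chains describe disordered wires \cite{iwz}, while trees describe side-coupled quantum dots and the hierarchy of partial barriers in a mixed phase space \cite{meiss}.

Outside the ergodic case, results on time delay mostly concern uniform, weakly disordered wires with a reflecting end. The law of $Q$ is known for one channel \cite{tc} and for infinite length \cite{bb}. At finite length, Grabsch and Texier \cite{gt} wrote $Q$ as a functional of matrix Brownian motion and computed its moments up to second order. Gauti\'e, Bouchaud and Le Doussal \cite{gbl} mapped the corresponding diffusion to fermions, which are free in the unitary class. We know of no previous formula for general moments of $Q$, at finite channel numbers, for as few as two coupled cavities.

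The first part of this work provides such a formula for every tree of cavities. It rests on an exact description of what happens when some channels of a cavity are closed by an arbitrary scatterer. The second part concerns chains without time-reversal symmetry, for which we go beyond moments and obtain the whole distribution.

Section 2 states the results and Section 3 collects the known facts we need. The proofs for trees are in Section 4, and those for chains in Section 5.

\section{Results and Discussion}

Let $\beta\in\{1,2,4\}$ be the Dyson index and $\alpha=2/\beta$. Consider a finite rooted tree with an independent chaotic cavity at each vertex $v$. The cavity has Heisenberg time $t_v>0$ and is joined to its parent by $M_v$ channels. The root $o$ is joined to the outside by $M_o=M$ channels, which may be divided among several leads. Each contact may contain a tunnel barrier $\sigma_v$. Our only statistical assumption is that each cavity, with all its contacts ideal and open, obeys the law of \cite{bfb}. This law and the barriers are specified in Section 3.1.

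We begin with two examples, both with ideal contacts. Let $T_v$ be the sum of the Heisenberg times of $v$ and its descendants, and write $u<v$ if $u$ is a strict ancestor of $v$. Then $\av{\tr Q}=T_o$ and, if all $M_v>\alpha$,
\begin{equation}\label{var}
{\rm var}(\tr Q)=\frac{4}{\beta+2}\sum_vT_v^2\left[\frac{1}{M_v-\alpha}\prod_{u<v}\frac{M_u+\alpha}{M_u-\alpha}-\frac{1}{M_v+1}\prod_{u<v}\frac{M_u-1}{M_u+1}\right].
\end{equation}
For one cavity this is the known value $4t^2/[(M+1)(\beta M-2)]$.

For a partition $\lambda$, of size $|\lambda|$ and length $\ell(\lambda)$, define the products over its boxes
\begin{equation}
[M]^\lambda=\prod_{(i,j)\in\lambda}\big(M+\alpha(j-1)-(i-1)\big),\qquad
[M]_\lambda=\prod_{(i,j)\in\lambda}\big(M-\alpha(j-1)+(i-1)\big).
\end{equation}
Our second example is a cavity with one side cavity, for $\beta=2$. If $\lambda_1\le\min(M_1,M_2)$, the average of the Schur function $s_\lambda$ is
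\begin{equation}\label{two}
\av{s_\lambda(Q)}=\frac{[M_1]^\lambda}{[M_1]_\lambda}\sum_{\mu\subset\lambda}
\frac{d_{\lambda/\mu}\,t_1^{|\lambda|-|\mu|}}{(|\lambda|-|\mu|)!}\,
\frac{d_\mu\,t_2^{|\mu|}}{|\mu|!}\,\frac{[M_2]^\mu}{[M_2]_\mu},
\end{equation}
where $d_\mu$ and $d_{\lambda/\mu}$ count standard tableaux. The theorem of \cite{novaes} is recovered when $t_2\to0$, and again, with Heisenberg time $t_1+t_2$, when $M_2\to\infty$.

To state the general result, let $P_\lambda$ be the Jack polynomial of parameter $\alpha$, which is $s_\lambda$ for $\beta=2$. Write it in terms of power sums, and let $P_\lambda[t;Y]$ be its value when $p_1=t+\tr Y$ and $p_k=\tr Y^k$ for $k\ge2$. Define coefficients $B_t$ by the expansion, valid for matrices of any size,
\begin{equation}\label{B}
P_\mu[t;Y_1\oplus\dots\oplus Y_d]=\sum_{\nu^1,\dots,\nu^d}B_t(\mu;\nu^1,\dots,\nu^d)\prod_{c=1}^dP_{\nu^c}(Y_c).
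\end{equation}
For $\beta=2$, $B_t$ is $t^k/k!$ times the coefficient of $s_\mu$ in $p_1^k\prod_cs_{\nu^c}$, with $k=|\mu|-\sum_c|\nu^c|$. A barrier enters through a positive constant $\Phi_\mu(\sigma)$, defined in (\ref{Phi}), which depends on that contact alone and equals $1$ if the contact is ideal.

\medskip\noindent{\bf Theorem 1.} \emph{Let $Q$ be the time delay matrix of a tree of chaotic cavities, and let $\ell(\lambda)\le M$. The average of $P_\lambda(Q)$ is finite if and only if
\begin{equation}\label{cond}
\alpha(\lambda_1-1)<\min_vM_v .
\end{equation}
In that case
\begin{equation}\label{main}
\av{P_\lambda(Q)}=\sum_{\{\mu^v\}}\ \prod_v\Phi_{\mu^v}(\sigma_v)\,\frac{[M_v]^{\mu^v}}{[M_v]_{\mu^v}}\,B_{t_v}\big(\mu^v;\{\mu^c\}_{c\ {\rm child\ of}\ v}\big).
\end{equation}
The sum runs over all assignments of partitions to the vertices such that $\mu^o=\lambda$ and the partition of each child is contained in that of its parent.}

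\medskip
Jack polynomials span the symmetric polynomials, so (\ref{main}) gives the averages of products of traces. For a single vertex it reduces to the formulas of \cite{novaes,novaes2} and to the factorization of \cite{araujo}, where explicit values of $\Phi$ can be found. Condition (\ref{cond}) involves every contact, however deep in the tree. For instance, when $\beta\le2$, one side cavity attached by a single channel makes the variance of the Wigner time delay infinite for every $M$.

Now take $\beta=2$ and a chain of cavities $k=1,\dots,L$ with ideal contacts, cavity $1$ being the root. For each $j\ge1$, let $\xi_{k,j}$ and $\eta_{k,j}$ be independent Gamma variables of unit scale and shapes $M_k-j+1$ and $M_k+j$, respectively, with $\xi_{k,j}=0$ if $j>M_k$. Define the scalar variables
\begin{equation}\label{XZ}
X_j=\sum_{k=1}^Lt_k\,\frac{\xi_{2,j}\cdots\xi_{k,j}}{\eta_{1,j}\cdots\eta_{k,j}},\qquad Z_j=\xi_{1,j}X_j .
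\end{equation}
Let $w_j$ be the probability density of $X_j$, and for $j\le M$ put
\begin{equation}
f_j(\tau)=\frac{1}{(M-j)!}\left(-\frac{d}{d\tau}\right)^{M-j}w_j(\tau).
\end{equation}

\medskip\noindent{\bf Theorem 2.} \emph{For any widths $M_k$ and times $t_k$, the unordered delay times of the chain have the joint density
\begin{equation}\label{jpdf}
\mathcal P(\tau)=\frac1{M!}\det\big[\tau_i^{M-j}\big]\det\big[f_j(\tau_i)\big],\qquad 1\le i,j\le M,
\end{equation}
and form a determinantal process with kernel (\ref{kernel}). For any $N$ and distinct $u_1,\dots,u_N>0$,
\begin{equation}\label{gen}
\av{\prod_{a=1}^N\frac1{\det(1+u_aQ)}}=\frac{\det\big[u_a^{N-j}\av{e^{-u_aZ_j}}\big]}{\det\big[u_a^{N-j}\big]},\qquad 1\le a,j\le N .
\end{equation}
If $\ell(\lambda)\le M$ and $\lambda_1\le\min_kM_k$, then
\begin{equation}\label{JT}
\av{s_\lambda(Q)}=\det\left[\frac{\big\langle Z_j^{\lambda_i-i+j}\big\rangle}{(\lambda_i-i+j)!}\right],\qquad 1\le i,j\le\ell(\lambda),
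\end{equation}
where entries with a negative exponent are zero.}

\medskip
The sizes of the determinants in (\ref{gen}) and (\ref{JT}) depend neither on $M$ nor on $L$. This lets us pass to a thick wire, whose localization length is of the order of $M$ cavities.

\medskip\noindent{\bf Theorem 3.} \emph{Take $M_k=M$ and $t_k=1/L$, and let $M\to\infty$ with $L/M\to z\in(0,\infty)$. The decreasing sequence of delay times, completed by zeros, converges in law in $\ell^1$. In particular $\tr Q$ and the longest delay times converge jointly. The limit satisfies (\ref{gen}) and (\ref{JT}), for all $N$ and $\lambda$, with $Z_j$ replaced by
\begin{equation}
\zeta_j=\int_0^1e^{\sqrt{2z}\,b(y)-(2j-1)zy}\,dy,
\end{equation}
where $b$ is a standard Brownian motion. Equation (\ref{gen}) determines its law.}

\medskip
Up to scale, $\zeta_1$ is the time delay of a one-channel wire \cite{tc}. The thick wire is thus described by the same functional, taken with the drifts $z,3z,5z,\dots$ A large-dimension limit of a related matrix diffusion is constructed in \cite{am}.

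Several ingredients have precedents. For a chain, the identity (\ref{kesten}) behind our proofs is a matrix Kesten recursion. Such recursions are studied in \cite{gbl,ks}, and with matrix Beta coefficients in \cite{abo}. The sums (\ref{main}) for an ideal unitary chain are of the type found in nested hypergeometric tau functions \cite{alexandrov}. That multiplication by Gaussian matrices preserves densities of the form (\ref{jpdf}) is an idea from \cite{kuijlaars}. Our contribution is to show that coupled cavities obey such a recursion exactly, and to solve it for arbitrary widths and sizes.

The method does not cover networks with loops, or leads attached to more than one cavity. Theorems 2 and 3 are proved only for $\beta=2$ and ideal contacts.

\section{Preliminaries}

\subsection{Scattering and reaction matrices}

Let $\mathbb F$ be the real numbers, complex numbers or quaternions for $\beta=1,2,4$. For $\beta=4$, Kramers pairs are counted once in dimensions, traces, determinants and symmetric functions. We set
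\begin{equation}
\theta=\beta/2,\qquad \kappa_n=\theta(n-1)+1 .
\end{equation}
A unitary matrix is called \emph{admissible} if it is symmetric ($\beta=1$), arbitrary ($\beta=2$) or self-dual ($\beta=4$). Scattering matrices are admissible, and so are their square roots, for which we use the principal branch. If $-1$ is not an eigenvalue of $S$, there is a hermitian reaction matrix $K$ over $\mathbb F$ such that
\begin{equation}\label{KQ}
S=\frac{1+iK}{1-iK},\qquad Q=2(1+K^2)^{-1/2}K'(1+K^2)^{-1/2},
\end{equation}
the prime denoting the energy derivative. The circular ensemble of dimension $n$ corresponds to the density $\det(1+K^2)^{-\kappa_n}$ \cite{brouwer}. Here and below we omit normalization constants.

Let $\mathcal W_n$ be the law on positive $n\times n$ matrices over $\mathbb F$ with density
\begin{equation}
\det(\gamma)^{\theta n}e^{-\theta\tr\gamma}.
\end{equation}
The result of \cite{bfb} is that, for a cavity with $n$ ideal channels and Heisenberg time $t$, at a fixed energy, $S$ follows the circular ensemble, $Q$ is independent of $S$, and $tQ^{-1}$ has law $\mathcal W_n$.

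A tunnel barrier in front of a scatterer replaces $K(E)$ by $\sigma K(E)\sigma$, with $\sigma$ a constant positive diagonal matrix. Its transmission probabilities are $4\sigma_{aa}^2/(1+\sigma_{aa}^2)^2$.

We will use two standard Jacobians. For positive $C$, the map $x\mapsto xC$ on $m\times n$ matrices has Jacobian $(\det C)^{\beta m}$. The map $H\mapsto CHC$ on hermitian $n\times n$ matrices has Jacobian $(\det C)^{2\kappa_n}$.

\subsection{Symmetric functions}

The following facts are in \cite[Ch.~VI]{macdonald}. The polynomial $P_\lambda$ has non-negative coefficients and leading monomial $x_1^{\lambda_1}x_2^{\lambda_2}\cdots$. It vanishes if the number of variables is below $\ell(\lambda)$. The coefficient in (\ref{B}) vanishes unless every $\nu^c\subset\mu$. By the Pieri rule, $B_t(\mu;\nu)>0$ whenever $\nu\subset\mu$ and $t>0$.

We also need three classical averages \cite{forrester,khatri,novaes2}. Let $Y$ be a positive $M\times M$ matrix whose law is invariant under the unitary group over $\mathbb F$, let $A$ be a fixed $M\times M$ matrix over $\mathbb F$, and let $\ell(\lambda)\le M$. Then
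\begin{equation}\label{J1}
\av{P_\lambda(A^\dag YA)}=\frac{P_\lambda(A^\dag A)}{P_\lambda(1^M)}\av{P_\lambda(Y)}.
\end{equation}
If $G$ is an $m\times M$ matrix over $\mathbb F$ with density $e^{-\theta\tr G^\dag G}$ and $q$ is fixed and hermitian, then
\begin{equation}\label{J2}
\av{P_\lambda(G^\dag qG)}=[M]^\lambda P_\lambda(q).
\end{equation}
If $\gamma$ has law $\mathcal W_M$ and $\alpha(\lambda_1-1)<M$, then
\begin{equation}\label{J3}
\av{P_\lambda(\gamma^{-1})}=\frac{P_\lambda(1^M)}{[M]_\lambda}.
\end{equation}
If $\alpha(\lambda_1-1)\ge M$, this last average is infinite. Indeed, the leading monomial then contributes a non-integrable factor $\gamma_1^{\theta M-\lambda_1}$ as the smallest eigenvalue $\gamma_1$ tends to zero.

\subsection{Determinants}

For $N$ variables write $\Delta(u)=\det[u_a^{N-j}]$, and let $\epsilon_M=(-1)^{M(M-1)/2}$. For diagonal matrices $u$ and $\tau$, the Harish-Chandra--Itzykson--Zuber formula reads
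\begin{equation}\label{HC}
\int_{U(M)}e^{-\tr uU\tau U^\dag}dU=\epsilon_M\prod_{j=1}^{M-1}j!\ \frac{\det[e^{-u_a\tau_b}]}{\Delta(u)\Delta(\tau)} .
\end{equation}
For $N\ge M$, the Cauchy identity can be written with an $N\times N$ determinant,
\begin{equation}\label{cauchy}
\prod_{a=1}^N\prod_{b=1}^M\frac1{1+u_a\tau_b}=\frac{\epsilon_M}{\Delta(u)\Delta(\tau)}\det\left[\frac{u_a^{N-M}}{1+u_a\tau_b}\ \bigg|\ u_a^{N-M-1},\dots,u_a,1\right].
\end{equation}
We integrate products of determinants with Andr\'eief's identity,
\[
\frac1{M!}\int\det[g_a(\tau_b)]\det[f_j(\tau_b)]\,d\tau=\det\left[\int g_af_j\right],
\]
which remains valid if the first determinant is bordered by constant columns. These formulas can be found in \cite{forrester,macdonald}.

\section{Trees of cavities}

\subsection{Closing a cavity with an arbitrary scatterer}

\noindent{\bf Proposition.} \emph{Take a cavity with Heisenberg time $t$ and $n=M+m$ ideal channels. Close $m$ of them with an independent scatterer, which has admissible scattering matrix $r(E)$ and time delay matrix $q$. Let $S$ and $Q$ refer to the combined system. Given the scatterer, $S$ follows the circular ensemble, $Q$ is independent of $S$, and
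\begin{equation}\label{kesten}
Q=\gamma^{-1/2}\big(t+G^\dag qG\big)\gamma^{-1/2}
\end{equation}
in law. Here $\gamma$ has law $\mathcal W_M$, and $G$ is an independent $m\times M$ Gaussian matrix as in (\ref{J2}).}

\medskip
We condition on the scatterer and work at an energy $E_0$. Denote the matrices of the cavity alone by $\mathcal S$, $\mathcal Q$ and $K$. With block $1$ the open channels and block $2$ the closed ones,
\begin{equation}\label{comp}
S=\mathcal S_{11}+\mathcal S_{12}\,r\,(1-\mathcal S_{22}r)^{-1}\mathcal S_{21}.
\end{equation}

\subsubsection{Reduction to $r(E_0)=-1$}

Put $\rho=i\,r(E_0)^{1/2}$ and $V=1_M\oplus\rho$, both admissible. Expression (\ref{comp}) does not change if we replace $\mathcal S(E)$ by $\tilde{\mathcal S}(E)=V\mathcal S(E)V$ and $r(E)$ by $\rho^{-1}r(E)\rho^{-1}$.

The law of the cavity does not change either. The matrix $\tilde{\mathcal S}$ is again circular, and its time delay matrix is $O\mathcal QO^{-1}$, where
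\[
O=\tilde{\mathcal S}^{-1/2}V\mathcal S^{1/2},\qquad O^{-1}=\mathcal S^{1/2}V\tilde{\mathcal S}^{-1/2}.
\]
The inverse of the unitary matrix $O$ is its transpose for $\beta=1$ and its dual for $\beta=4$, so $O$ is a matrix over $\mathbb F$. Since $\mathcal Q$ is invariant and independent of $\mathcal S$, the pair $(\tilde{\mathcal S},O\mathcal QO^{-1})$ has the law of $(\mathcal S,\mathcal Q)$.

We may therefore assume that $-r=(1+ik)(1-ik)^{-1}$, with $k(E_0)=0$ and $k'(E_0)=q/2$. Write the incoming and outgoing amplitudes of the cavity as $\psi-iK\psi$ and $\psi+iK\psi$. The closing condition becomes $\psi_2=k(K\psi)_2$, so the combined system has reaction matrix
\[
K_{11}+K_{12}(1-kK_{22})^{-1}kK_{21}.
\]
At $E_0$ this equals $K_{11}$, and its derivative is $K_{11}'+K_{12}qK_{21}/2$. Using (\ref{KQ}) for both systems, we find
\begin{equation}\label{Qx}
Q=\Psi^\dag\mathcal Q\Psi+x^\dag qx,
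\end{equation}
where
\[
x=K_{21}(1+K_{11}^2)^{-1/2},\qquad \Psi=(1+K^2)^{1/2}\binom{1_M}{0}(1+K_{11}^2)^{-1/2}.
\]
Note that $\Psi^\dag\Psi=1+x^\dag x$.

\subsubsection{The law of $x$}

We use a change of variables of the kind employed by Hua \cite{hua}. Define a hermitian matrix $H$ by
\[
K_{22}=xK_{11}x^\dag+(1+xx^\dag)^{1/2}H(1+xx^\dag)^{1/2}.
\]
The Schur complement of the first block in $1-iK$ is $(1+xx^\dag)^{1/2}(1-iH)(1+xx^\dag)^{1/2}$. Taking squared moduli of determinants, in the complex representation if $\beta=4$, gives
\[
\det(1+K^2)=\det(1+K_{11}^2)\det(1+x^\dag x)^2\det(1+H^2).
\]
The Jacobian is $dK=\det(1+K_{11}^2)^{\theta m}\det(1+x^\dag x)^{\kappa_m}\,dK_{11}\,dx\,dH$. We have $\kappa_n-\theta m=\kappa_M$ and $2\kappa_n-\kappa_m=\theta n+\kappa_M$. Hence $K_{11}$, $x$ and $H$ are independent, and the first two have densities
\begin{equation}\label{xlaw}
\det(1+K_{11}^2)^{-\kappa_M},\qquad \det(1+x^\dag x)^{-\theta n-\kappa_M}.
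\end{equation}
In particular, $S$ is circular.

\subsubsection{Separation of the Gaussian factor}

Write $\mathcal Q=tW^{-1}$, where $W$ has law $\mathcal W_n$ and is independent of $K$. Define $\gamma$ by $\Psi^\dag\mathcal Q\Psi=t\gamma^{-1}$. By the invariance of $W$, given $K$ we may take $\Psi=\binom{1_M}{0}(1+x^\dag x)^{1/2}$. Then
\[
\gamma=(1+x^\dag x)^{-1/2}\,\widehat W\,(1+x^\dag x)^{-1/2},\qquad \widehat W=W_{11}-W_{12}W_{22}^{-1}W_{21}.
\]
Since $\det W=\det\widehat W\det W_{22}$, a translation of $W_{11}$ shows that $\widehat W$ has density $\det(\widehat W)^{\theta n}e^{-\theta\tr\widehat W}$. The conditional density of $\gamma$ given $K$ is therefore
\[
\det(1+x^\dag x)^{\theta n+\kappa_M}\det(\gamma)^{\theta n}e^{-\theta\tr\gamma(1+x^\dag x)},
\]
with a normalization that does not depend on $K$.

The first factor cancels the density of $x$ in (\ref{xlaw}). Thus $(\gamma,x)$ is independent of $K_{11}$ and has density
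\[
\det(\gamma)^{\theta n}e^{-\theta\tr\gamma-\theta\tr x\gamma x^\dag}.
\]
Substitute $G=x\gamma^{1/2}$, for which $dx=\det(\gamma)^{-\theta m}dG$. Now $\gamma$ and $G$ are independent, with the stated laws, and (\ref{Qx}) becomes (\ref{kesten}). This proves the Proposition.

\subsection{Barriers}

By (\ref{KQ}), a barrier in front of a system with reaction matrix $K$ changes $Q$ into $A^\dag QA$, as in \cite{gst}, where
\[
A=(1+K^2)^{1/2}\sigma\big(1+(\sigma K\sigma)^2\big)^{-1/2}.
\]
Comparing $|\sigma\psi|^2+|K\sigma\psi|^2$ with $|\psi|^2+|\sigma K\sigma\psi|^2$ shows that $A$ and $A^{-1}$ are bounded uniformly in $K$.

For the system in the Proposition, $Q$ is invariant and independent of $K$. By (\ref{J1}), the barrier multiplies $\av{P_\lambda(Q)}$ by
\begin{equation}\label{Phi}
\Phi_\lambda(\sigma)=\frac{\av{P_\lambda(A^\dag A)}}{P_\lambda(1^M)}\in(0,\infty),
\end{equation}
the average being over the circular ensemble of dimension $M$. This is the argument of \cite{araujo}. It applies here because the Proposition preserves the independence of $S$ and $Q$. For $\ell(\lambda)>M$ we set $\Phi_\lambda=1$.

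\subsection{Averages of Jack polynomials}

Apply (\ref{J2}) to the matrix $q\oplus(t/N)1_N$ and let $N\to\infty$. On the left, the second block contributes $t/N$ times a Wishart matrix with $N$ degrees of freedom, which tends to $t1_M$ in every $L^p$. On the right, $p_1$ equals $t+\tr q$ and $p_k\to\tr q^k$ for $k\ge2$. Therefore
\begin{equation}\label{shift}
\av{P_\lambda(t+G^\dag qG)}=[M]^\lambda P_\lambda[t;q].
\end{equation}

Let $Q_v$ be the time delay matrix of the subtree rooted at $v$, including the barrier $\sigma_v$. Cavity $v$ is closed by the subtrees of its children $c$. These are independent, and together they form a scatterer with $q=\bigoplus_cQ_c$. Combining (\ref{kesten}), (\ref{J1}), (\ref{shift}) and (\ref{Phi}), we get for $\ell(\mu)\le M_v$
\begin{equation}\label{rec}
\av{P_\mu(Q_v)}=\Phi_\mu(\sigma_v)\,[M_v]^\mu\,\frac{\av{P_\mu(\gamma^{-1})}}{P_\mu(1^{M_v})}\,\Big\langle P_\mu\Big[t_v;\bigoplus_cQ_c\Big]\Big\rangle ,
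\end{equation}
where $\gamma$ has law $\mathcal W_{M_v}$. All integrands are non-negative, so this holds whether or not the averages are finite. Each factor on the right is strictly positive.

Suppose that (\ref{cond}) holds. Then it holds for every $\mu\subset\lambda$. We insert (\ref{J3}) in (\ref{rec}), expand the last factor by (\ref{B}), and use the independence of the $Q_c$. Induction from the leaves shows that every term is finite and gives (\ref{main}). Partitions with $\ell(\mu)>M_v$ are included correctly, because both $P_\mu(Q_v)$ and $[M_v]^\mu$ vanish.

Suppose instead that $\alpha(\lambda_1-1)\ge M_v$ for some $v$. If $v$ is the root, the average over $\gamma$ in (\ref{rec}) diverges. Otherwise, the one-row average $\av{P_{(\lambda_1)}(Q_v)}$ diverges for the same reason. For any $\mu$ with $\mu_1=\lambda_1$ and any child $c'$, the positivity properties of Section 3.2 give
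\[
P_\mu\Big[t;\bigoplus_cQ_c\Big]\ge P_\mu[t;Q_{c'}]\ge B_t\big(\mu;(\lambda_1)\big)\,P_{(\lambda_1)}(Q_{c'}).
\]
By (\ref{rec}), the divergence passes from each vertex to its parent. We use $\mu=(\lambda_1)$ along the path and $\mu=\lambda$ at the root. This completes the proof of Theorem 1.

Example (\ref{two}) is the case of two vertices. For (\ref{var}), note first that (\ref{rec}) with $\mu=(1)$ gives $\av{\tr Q_v}=T_v$. The Jack polynomials of degree two are proportional to $J_+=p_1^2+\alpha p_2$ and $J_-=p_1^2-p_2$. Put $D_v^\pm=\av{J_\pm(Q_v)}-T_v^2$. Then (\ref{rec}) reads
\[
D^\pm_v=(a^\pm_v-1)T_v^2+a^\pm_v\sum_cD^\pm_c,\qquad a_v^+=\frac{M_v+\alpha}{M_v-\alpha},\quad a_v^-=\frac{M_v-1}{M_v+1}.
\]
Iterating, and using ${\rm var}(\tr Q)=(D_o^++\alpha D_o^-)/(1+\alpha)$, we obtain (\ref{var}).

\section{Chains of cavities}

From now on $\beta=2$ and the contacts are ideal. For functions $\phi_1,\phi_2,\dots$ we write
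\[
\mathcal D_N[\phi](u)=\frac{\det[u_a^{N-j}\phi_j(u_a)]}{\Delta(u)}.
\]
We will prove, by induction on $L$, that for positive matrices $u$ with distinct eigenvalues $u_1,\dots,u_M$,
\begin{equation}\label{lap}
\av{e^{-\tr uQ}}=\mathcal D_M[\phi](u),\qquad \phi_j(u)=\av{e^{-uX_j}}.
\end{equation}
We first show that (\ref{lap}) implies (\ref{jpdf}) and (\ref{gen}). We then show that (\ref{gen}) for $L-1$ cavities implies (\ref{lap}) for $L$ cavities.

\subsection{The scalar densities}

Write $X_j=R_j/\eta_{1,j}$. Here $R_j\ge t_1$ is independent of $\eta_{1,j}$, and it has finite moments of all orders below $\min_kM_k+j$. With $g(y)=y^{M+j}e^{-y}/\Gamma(M+j)$ we have
\[
w_j(\tau)=\tau^{-1}\av{g(R_j/\tau)},\qquad w_j^{(l)}(\tau)=\tau^{-1-l}\av{g_l(R_j/\tau)},
\]
where $g_l$ is $g$ times a polynomial. All derivatives of $w_j$ therefore vanish at $\tau=0$, and $w_j^{(l)}=O(\tau^{-1-l})$ at infinity. Moreover,
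\[
\int_0^\infty\tau^p|w_j^{(l)}|\,d\tau\le{\rm const}\cdot\big\langle R_j^{p-l}\big\rangle\qquad{\rm if}\ p-l<M+j.
\]
We may thus integrate by parts at fixed $R_j$ and average afterwards. Recalling that $\xi_{1,j}$ has shape $M-j+1$, we find
\begin{align}
\int_0^\infty e^{-u\tau}f_j\,d\tau&=\frac{(-u)^{M-j}}{(M-j)!}\,\phi_j(u),\label{I1}\\
\int_0^\infty\frac{f_j\,d\tau}{1+u\tau}&=(-u)^{M-j}\av{(1+uX_j)^{-(M-j+1)}}=(-u)^{M-j}\av{e^{-uZ_j}},\label{I2}\\
\int_0^\infty\tau^{M-j+l}f_j\,d\tau&=\binom{M-j+l}{M-j}\av{X_j^l}=\frac{\av{Z_j^l}}{l!}.\label{I3}
\end{align}
The last line holds for integers $0\le l<\min_kM_k+j$. The integral is zero for $j-M\le l<0$.

\subsection{From the Laplace transform to the density}

Assume (\ref{lap}). Consider the unitarily invariant signed measure on positive matrices whose eigenvalue density is (\ref{jpdf}). By (\ref{HC}) and Andr\'eief's identity, its Laplace transform is
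\[
\frac{\epsilon_M\prod_{j<M}j!}{\Delta(u)}\det\left[\int_0^\infty e^{-u_a\tau}f_j\,d\tau\right].
\]
By (\ref{I1}) the signs and factorials cancel, leaving $\mathcal D_M[\phi](u)$. Uniqueness of Laplace transforms shows that this measure is the law of $Q$, which is (\ref{jpdf}).

Next let $N\ge M$, and integrate (\ref{cauchy}) against (\ref{jpdf}). By (\ref{I2}), column $j\le M$ becomes $(-1)^{M-j}u_a^{N-j}\av{e^{-u_aZ_j}}$, and these signs cancel $\epsilon_M$. Column $j>M$ is $u_a^{N-j}$, in agreement with $Z_j=0$. This is (\ref{gen}). When $u_N\to0$, both sides of (\ref{gen}) reduce to the same expressions with $N-1$ variables, so it holds for $N<M$ as well.

\subsection{Adding a cavity}

Let $q$ be the time delay matrix of cavities $2,\dots,L$. By the induction hypothesis and Section 5.2 it obeys (\ref{gen}), with $Z_j$ replaced by $R_j-t_1$. For $L=1$ this is trivially true, with $q=0$ and $R_j=t_1$.

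If $v$ is a positive matrix with eigenvalues $v_1,\dots,v_M$, integration over $G$ gives
\[
\av{e^{-\tr v(t_1+G^\dag qG)}}=e^{-t_1\tr v}\av{\prod_{a=1}^M\frac1{\det(1+v_aq)}}=\mathcal D_M[\chi](v),\qquad \chi_j(v)=\av{e^{-vR_j}}.
\]
According to (\ref{kesten}), it remains to average this over $v=\gamma^{-1/2}u\gamma^{-1/2}$. The numbers $y_b=1/v_b$ are the eigenvalues of $Y=u^{-1/2}\gamma u^{-1/2}$, a matrix with density $(\det u)^{2M}(\det Y)^Me^{-\tr uY}$. By (\ref{HC}), their joint density is a constant, depending only on $M$, times
\[
\frac{(\det u)^{2M}}{\Delta(u)}\,\Delta(y)\det[e^{-u_ay_b}]\prod_by_b^M .
\]
Also, $\mathcal D_M[\chi](1/y)=\epsilon_M\det[y_b^{j-1}\chi_j(1/y_b)]/\Delta(y)$. Andr\'eief's identity gives
\begin{align*}
\av{e^{-\tr uQ}}&=C\,\frac{(\det u)^{2M}}{\Delta(u)}\det\left[\int_0^\infty y^{M+j-1}e^{-u_ay}\chi_j(1/y)\,dy\right]\\
&=\frac{C'}{\Delta(u)}\det\big[u_a^{M-j}\av{\chi_j(u_a/\eta_{1,j})}\big].
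\end{align*}
The constant $C'$ does not depend on $\chi$, and the choice $\chi_j\equiv1$ shows that $C'=1$. Since $\av{\chi_j(u/\eta_{1,j})}=\phi_j(u)$, this is (\ref{lap}), and the induction is complete.

\subsection{Schur averages and the kernel}

Write $s_\lambda(\tau)=\det[\tau_b^{\lambda_i-i+M}]/\Delta(\tau)$ and integrate against (\ref{jpdf}). We can use (\ref{I3}) with $l=\lambda_i-i+j$, because $l\le\lambda_1-1+j<\min_kM_k+j$. The result is the determinant (\ref{JT}), but of size $M$. Its rows $i>\ell(\lambda)$ vanish to the left of the diagonal and have $1$ on it, so the size reduces to $\ell(\lambda)$.

For the empty partition, the same computation shows that
\[
\mathcal G_{ij}=\int_0^\infty\tau^{M-i}f_j\,d\tau=\frac{\big\langle Z_j^{j-i}\big\rangle}{(j-i)!}
\]
is finite and upper triangular, with unit diagonal. Thus (\ref{jpdf}) is a biorthogonal ensemble. By \cite{borodin}, it is determinantal with kernel
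\begin{equation}\label{kernel}
\mathcal K(\tau,\tau')=\sum_{i,j=1}^M\tau^{M-i}\,(\mathcal G^{-1})_{ji}\,f_j(\tau').
\end{equation}
This completes the proof of Theorem 2.

\subsection{The thick wire limit}

We now prove Theorem 3. For fixed $j$, the variables $\log(\xi_{k,j}/\eta_{k,j})$ are independent and identically distributed. Their mean is $-(2j-1)/M+O(M^{-2})$, their variance is $2/M+O(M^{-2})$, and their fourth central moment is $O(M^{-2})$. By Donsker's theorem, their partial sums up to $k=\lfloor yL\rfloor$ converge to the process $\sqrt{2z}\,b(y)-(2j-1)zy$. Hence $Z_j\to\zeta_j$ in law.

For each fixed $n$ we have $\av{(\xi_{k,j}/\eta_{k,j})^n}=1+O(1/M)$. Minkowski's inequality then shows that $\av{Z_j^n}$ stays bounded. The right-hand sides of (\ref{gen}) and (\ref{JT}) therefore converge to the stated limits.

\subsubsection{Convergence of the delay times}

Following \cite{ov}, let $\Omega$ be the set of points $(\delta;x_1,x_2,\dots)$ with $x_1\ge x_2\ge\dots\ge0$ and $\sum_ix_i\le\delta$, under the product topology. We regard $Q$ as the point given by $\tr Q$ and its ordered eigenvalues. The sets $\{\delta\le C\}$ are compact and $\av{\tr Q}=1$, so the laws are tight.

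Put $d=\delta-\sum_ix_i$ and, for $u>0$,
\[
F_u=e^{-ud}\prod_i\frac1{1+ux_i}=e^{-u\delta}\prod_i\frac{e^{ux_i}}{1+ux_i}.
\]
This function takes values in $(0,1]$, and it is continuous on $\Omega$ because $x_i\le\delta/i$. The $F_u$ separate points, so the averages of their products determine a probability measure on $\Omega$. By continuity in the $u_a$, products with distinct $u_a$ suffice. At the point $Q$ we have $F_u=1/\det(1+uQ)$, and these averages converge by (\ref{gen}). All subsequential limits thus coincide, which proves convergence in law on $\Omega$.

\subsubsection{No loss of mass}

It remains to show that $d=0$ in the limit. Let $e_n=s_{(1^n)}$, and let $E_n$ be the largest value of $\av{e_n(Q_k)}$ over the subchains starting at $k=1,\dots,L$. Then $E_0=E_1=1$. For $2\le n\le M$, the recursion (\ref{rec}) gives
\[
E_n\le r_n\sum_{i=0}^n\frac{E_{n-i}}{i!\,L^i},\qquad r_n=\prod_{c=0}^{n-1}\frac{M-c}{M+c}.
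\]
Since $L(1-r_n)\to zn(n-1)$, induction on $n$ yields
\[
\limsup E_n\le\frac1{z^{n-1}\,n!\,(n-1)!}.
\]

Extend $e_n$ to $\Omega$ as the coefficient of $u^n$ in $1/F_u$. It is a polynomial in $\delta$ and in the sums $\sum_ix_i^k$ with $k\ge2$, so it is continuous. It also satisfies $e_n\ge d^n/n!$. By Fatou's lemma, the limit law obeys
\[
\av{d^n}\le\frac1{z^{n-1}(n-1)!}\qquad\text{for every }n.
\]
The $n$th root of this bound tends to zero, so $d=0$ almost surely.

By Skorokhod's representation we may assume that the convergence in $\Omega$ holds almost surely. Each delay time then converges, and their sum converges to the sum of the limits. Scheff\'e's lemma gives convergence in $\ell^1$.

Finally, $(\tr Q)^n=\sum_{|\lambda|=n}d_\lambda s_\lambda(Q)$ has a bounded average for every $n$, by (\ref{JT}). Since $0\le s_\lambda(Q)\le(\tr Q)^{|\lambda|}$, each $s_\lambda(Q)$ is uniformly integrable. Hence (\ref{JT}) holds for the limit, and Theorem 3 is proved.

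\end{document}
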